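\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theor}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\hyp}[1]{{\rm\bf (H#1)}}
\newcommand{\omegb}{{\overline\Omega}}

\begin{document}

\title[Regularity of subsolutions via maxima over balls]
{The $C^{0,\alpha}$--regularity of subsolutions of superquadratic
Hamilton-Jacobi equations via maxima over balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capuzzo Dolcetta, Leoni and Porretta showed that a superquadratic gradient
term forces the viscosity subsolutions of a degenerate elliptic equation to
be H\"older continuous, and Barles proved a fully nonlinear version of this
result with a general growth in the gradient. We give an elementary proof of
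Barles' theorem. Testing the equation with a logarithm bounds the derivative,
with respect to the radius, of the maximum of the subsolution over a ball.
One integration then gives both the interior and the boundary estimates.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CDLP}, Capuzzo Dolcetta, Leoni and Porretta study degenerate
elliptic equations modelled on
\begin{equation}\label{model}
-\tr(a(x)D^2u)+|Du|^m+c(x)u=f(x)\quad\hbox{in }\Omega\;,
\end{equation}
with $\Omega\subset\R^N$ open, $a\geq0$ and $m>2$. They prove that bounded,
upper semicontinuous (usc) viscosity subsolutions are H\"older continuous
with exponent
$$\alpha=\frac{m-2}{m-1}\;,$$
up to the boundary when $\Omega$ is regular. The estimate involves $u$ only
through a lower bound on $cu$. Barles \cite[Theorem~2.2]{B} treats fully
nonlinear equations and, for the interior estimate, allows a convex function
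$h(|Du|)$ in place of $|Du|^m$, provided that $h(t)/t^2$ is non-decreasing
for $t\ge1$ and $t/h(t)$ is integrable at infinity.

These results are proved by building a barrier in a punctured ball, namely
a supersolution which has the expected modulus of continuity at the center
and is also singular on the sphere. In \cite{B} it is a sum of two profiles,
defined for general $h$ by two differential equations, and it is used through
a comparison result for a state-constraint problem. The simplest proof we
know, due to Armstrong and Tran \cite[Section~3]{AT}, concerns the interior
estimate for powers. It avoids the comparison result by means of an explicit
barrier which blows up on the sphere, but both singularities still have to be
balanced against the equation. To go from an interior estimate to the
boundary, one then sums it along a chain of points, as in \cite{B}. Other
methods rely on stochastic control \cite{CR} or, for equations in divergence
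form, on integral estimates \cite{DP}.

This note has two purposes:\\
(i) to prove Barles' theorem, for general $h$, without constructing such a
barrier,\\
(ii) to obtain the interior and the boundary estimates from the same
computation.

To explain the idea, take $m>2$ and suppose that $|Du|^m\leq A+B\lambda^+(D^2u)$,
where $\lambda^+$ is the positive part of the largest eigenvalue. At distance
$r$ from its vertex, a cone of slope $t$ has a Hessian of size $t/r$. It
cannot touch $u$ from above there if $t^m>A+Bt/r$. This suggests that, for
small $r$,
\begin{equation}\label{idea}
\frac{d}{dr}\,\max_{\overline{B_r(x)}}u\leq Cr^{-1/(m-1)}\;.
\end{equation}
To prove (\ref{idea}), we bend the cone into a logarithm which is infinite at
distance $2r$. The bending costs the square of the slope, and the gradient
term absorbs this cost. Integrating (\ref{idea}) gives the interior H\"older
estimate. Moving the center of the ball during the integration gives the
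global one.

We never test the equation at the center of the ball, and the test-function
has the same shape for every $h$. There is no differential equation to solve,
no large constant to adjust, no doubling of variables and no chain of points.
As by-products, $h$ need not be convex or smooth, the boundary estimate holds
for general $h$ and in Lipschitz domains, and the constant in the interior
estimate cannot be improved.

Several ingredients are borrowed. Replacing the equation by a simpler
inequality is the starting point of \cite{B}. The logarithm of the distance
to the boundary is the blow-up profile of Lasry and Lions \cite{LL} for
$m=2$. The study of maxima over balls by comparison in annuli goes back to
Hadamard's three-circles theorem; see \cite{CEG,GM} for nonlinear relatives.
The above condition on the slope of a cone is used by Birindelli, Galise and
Ishii \cite[Proposition~2.1]{BGI} to obtain, for radial subsolutions and away
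from the origin, a Lipschitz bound depending on $\|u\|_\infty$. Finally, the
integration imitates the way Hardy and Littlewood \cite{HL} deduce the
H\"older continuity of an analytic function from the growth of its
derivative. No result from these papers is used in the proofs.

Section~\ref{GF} contains the whole argument. We apply it to semilinear
equations in Section~\ref{ME} and deduce Barles' theorem in
Section~\ref{GEN}. The Appendix checks a standard cone condition on the
domain.

\section{The Key Estimate and the Regularity Results}

\subsection{The General Framework}\label{GF}

Let $\Omega\subset\R^N$ be open. We set
$d(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$ and
$\Omega_\delta=\{d>\delta\}$. For a symmetric matrix $X$, $\lambda^+(X)$ is
the smallest $\lambda\geq0$ such that $X\leq\lambda\,Id$. We consider an usc
function $u:\Omega\to\R$, constants $A,B\geq0$ and a function
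$h:[0,\infty)\to[0,\infty)$ with the following properties.

\medskip
\noindent\hyp{1} If $\phi$ is $C^2$ near $y\in\Omega$ and $u-\phi$ has a
local maximum at $y$, then
$$h(|D\phi(y)|)\leq A+B\lambda^+(D^2\phi(y))\;.$$

\noindent\hyp{2} $h(t)/t^2$ is non-decreasing for $t\geq1$, and
$\displaystyle\int_1^\infty\frac{t}{h(t)}\,dt<\infty$.

\medskip
For the estimate up to the boundary, we need a uniform cone condition.

\medskip
\noindent\hyp{3} There are $r_0,k>0$ such that, for each $x\in\Omega$, some
vector $\xi$ with $|\xi|\leq k$ satisfies
$$d(y+s\xi)>3s\quad\hbox{for all }y\in\Omega\cap B_{r_0}(x)
\hbox{ and }0\leq s\leq r_0\;.$$

\noindent It holds for the $C^{1,1}$-domains of \cite{B} and for bounded
Lipschitz domains (see the Appendix).

The modulus of continuity is defined by
$$P(r):=\inf\Big\{t\geq1:\ h(t)>A+\frac{Bt}{r}\Big\}\;,\qquad
\omega(r):=\int_0^rP(s)\,ds\;.$$
The function $P$ is non-increasing, and it is finite because $h$ grows at
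least quadratically. If $r\leq1$ and $1\leq t<P(r)$, then
$h(t)\leq(A+B)t/r$, that is $r\leq(A+B)t/h(t)$. By Fubini's Theorem,
$$\omega(1)=1+\int_1^\infty\big|\{r\in(0,1):P(r)>t\}\big|\,dt
\leq1+(A+B)\int_1^\infty\frac{t}{h(t)}\,dt\;.$$
Hence $\omega$ is finite and $\omega(r)\to0$ as $r\to0$. When $h(t)=t^m$ with
$m>2$, we have $P(r)\leq((1+A+B)/r)^{1/(m-1)}$ for $r\leq1$, so that
\begin{equation}\label{power}
\omega(r)\leq\alpha^{-1}(1+A+B)^{1/(m-1)}\,r^\alpha
\quad\hbox{for }r\leq1\;.
\end{equation}

\begin{prop}\label{basic}
Under \hyp{1}-\hyp{2}, $u$ is continuous in $\Omega$ and
\begin{equation}\label{int}
u(y)-u(x)\leq\omega(|x-y|)\quad\hbox{if }|x-y|<d(x)/2\;.
\end{equation}
If \hyp{3} also holds, then
\begin{equation}\label{glob}
|u(y)-u(x)|\leq(2k+3)\,\omega(|x-y|)
\quad\hbox{if }x,y\in\Omega\hbox{ and }|x-y|<r_0\;.
\end{equation}
In this case $u$ extends continuously to $\omegb$, and it is bounded if
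$\Omega$ is bounded.
\end{prop}

\begin{proof}
For $0<r<d(x)$, let $M(x,r)$ be the maximum of $u$ on $\overline{B_r(x)}$.

\smallskip
\noindent{\em Step 1: growth of the maximum.} We claim that
\begin{equation}\label{key}
M(x,r+\sigma)-M(x,r)\leq P(r)\,\frac{r\sigma}{r-\sigma}
\quad\hbox{if }0\leq\sigma<r<d(x)/2\;.
\end{equation}
Take any $t\geq1$ such that $h(t)>A+Bt/r$, and set
$$\phi(y):=tr\log\frac{r}{2r-|y-x|}\quad\hbox{for }r\leq|y-x|<2r\;.$$
Since $u$ is bounded from above on $\overline{B_{2r}(x)}$ and $\phi$ tends to
$+\infty$ at the outer sphere, $u-\phi$ attains its maximum over this annulus
at some point $y$.

Suppose that $|y-x|>r$, and let $q:=r/(2r-|y-x|)>1$. Then $|D\phi(y)|=tq$.
The eigenvalues of $D^2\phi(y)$ are $tq^2/r$ in the radial direction and
$tq/|y-x|\leq tq^2/r$ in the others. By \hyp{2} and \hyp{1},
$$q^2h(t)\leq h(tq)\leq A+\frac{Btq^2}{r}\leq q^2\Big(A+\frac{Bt}{r}\Big)\;,$$
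contrary to the choice of $t$. So $y$ lies on the inner sphere, where
$\phi=0$, and $u\leq M(x,r)+\phi$ in the annulus. Therefore
$$M(x,r+\sigma)-M(x,r)\leq tr\log\frac{r}{r-\sigma}
\leq t\,\frac{r\sigma}{r-\sigma}\;,$$
and (\ref{key}) follows by taking the infimum in $t$.

\smallskip
\noindent{\em Step 2: integration.} Let $x\in\Omega$, $\xi\in\R^N$ and $r>0$
be such that $d(x+s\xi)>2s$ for $0<s\leq r$, and set $g(s):=M(x+s\xi,s)$. The
ball which defines $g(s')$ is contained in $\overline{B_{s+\sigma}(x+s\xi)}$,
where $\sigma=(1+|\xi|)|s'-s|$. By (\ref{key}),
$$g(s')-g(s)\leq(1+|\xi|)\,P(s)\,\frac{s}{s-\sigma}\,|s'-s|
\quad\hbox{if }\sigma<s\;.$$
As $s$ and $s'$ can be exchanged, $g$ is Lipschitz continuous on $[\e,r]$ for
each $\e\in(0,r)$. Letting $s'\to s$ from both sides, we find
$|g'|\leq(1+|\xi|)P$ almost everywhere. Hence
\begin{equation}\label{path}
|M(x+r\xi,r)-M(x+\e\xi,\e)|\leq(1+|\xi|)\,\omega(r)\;.
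\end{equation}

\smallskip
\noindent{\em Step 3: conclusion.} Take first $\xi=0$. Since $u$ is usc,
$M(x,\e)\to u(x)$ as $\e\to0$, and (\ref{path}) gives (\ref{int}). If
$|x-y|<d(x)/3$, then (\ref{int}) also applies with $x$ and $y$ exchanged. So
$u$ is continuous, and $M(x+\e\xi,\e)\to u(x)$ for every $\xi$.

Now assume \hyp{3} and let $x,y\in\Omega$ with $0<r:=|x-y|<r_0$. Let $\xi$ be
the vector associated with $x$, and set $\xi':=\xi+(x-y)/r$. Then
$y+r\xi'=x+r\xi$, and $d(y+s\xi')\geq d(y+s\xi)-s>2s$ for $0<s\leq r$. We apply
(\ref{path}) to $(x,\xi)$ and to $(y,\xi')$ and let $\e\to0$:
\begin{align*}
|M(x+r\xi,r)-u(x)|&\leq(k+1)\,\omega(r)\;,\\
|M(x+r\xi,r)-u(y)|&\leq(k+2)\,\omega(r)\;.
\end{align*}
This proves (\ref{glob}). Being uniformly continuous, $u$ extends
continuously to $\omegb$, which is compact when $\Omega$ is bounded.
\end{proof}

Two comments on this result. First, (\ref{int}) can be an equality. Take
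$N\geq2$, $h(t)=t^m$, $A=0$ and $B=1$, so that $\omega(r)=r^\alpha/\alpha$
for $r\leq1$. The familiar example $u(x)=|x|^\alpha/\alpha$ satisfies
\hyp{1}: we have $|Du|^m=|x|^{\alpha-2}=\lambda^+(D^2u)$ for $x\neq0$, and no
smooth function touches $u$ from above at $0$.

Secondly, moving the ball gives more than summing (\ref{int}) along a dyadic
chain. If $h(t)=t^2\log^\beta(1+t)$ with $1<\beta\leq2$ and $B>0$, then
$\omega(r)$ is of order $|\log r|^{1-\beta}$. The series
$\sum_j\omega(2^{-j})$ diverges, and yet (\ref{glob}) holds.

\subsection{The Main Example}\label{ME}

We first recover the regularity statements of \cite[Theorem~2.1]{B}. They
concern the equation
\begin{equation}\label{vhje}
-\tr(a(x)D^2u)+H(x,Du)+c(x)u=f(x)\quad\hbox{in }\Omega\;.
\end{equation}
Here $a,c,f$ are continuous on $\omegb$, $H$ is continuous on
$\omegb\times\R^N$ and, for some $K_1>0$, $K_2\in\R$ and $m>2$,
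$$a(x)p\cdot p\geq0\;,\qquad H(x,p)\geq K_1|p|^m-K_2
\qquad\hbox{for all }x,p\;.$$

\begin{theor}\label{regu}
Every locally bounded, usc viscosity subsolution $u$ of (\ref{vhje}) belongs
to $C^{0,\alpha}_{loc}(\Omega)$. Assume in addition that $\Omega$ is bounded
and satisfies \hyp{3}, and that $cu$ is bounded from below (for instance,
that $u$ is bounded). Then $u$ is bounded and extends to a function of
$C^{0,\alpha}(\omegb)$.
\end{theor}

\begin{proof}
Computing the trace in an orthonormal eigenbasis of $X$ gives
$\tr(aX)\leq\tr(a)\lambda^+(X)$. So \hyp{1} holds in an open set
$U\subset\Omega$ with
$$h(t)=t^m\;,\qquad A=K_1^{-1}\sup_U\,(K_2+f-cu)^+\;,\qquad
B=K_1^{-1}\sup_U\,\tr(a)\;,$$
as soon as these numbers are finite. We apply Proposition~\ref{basic} and
(\ref{power}), with $U\subset\subset\Omega$ for the first assertion and with
$U=\Omega$ for the second. Pairs of points with $|x-y|\geq\min(r_0,1)$ are
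handled by the boundedness of $u$.
\end{proof}

\subsection{The General Result}\label{GEN}

We turn to the fully nonlinear equation
\begin{equation}\label{FNL}
F(D^2u,Du,u,x)=0\quad\hbox{in }\Omega\;,
\end{equation}
under the structure condition of \cite{B}, in which $h$ satisfies \hyp{2}.

\medskip
\noindent\hyp{4} For each $R>0$, there are constants $K_1^R,K_2^R>0$ and a
function $G_R$ on symmetric matrices, non-increasing and positively
homogeneous of degree $1$, such that
$$F(X,p,v,x)\leq0\ \hbox{ and }\ |v|\leq R\quad\Longrightarrow\quad
G_R(X)+K_1^Rh(|p|)\leq K_2^R\;.$$

\noindent In \cite{B}, $h$ is moreover $C^1$ and convex and $G_R$ is
Lipschitz continuous; we do not need these properties. We write $\omega_R$
for the modulus of Section~\ref{GF} associated with $h$ and
\begin{equation}\label{AB}
A=K_2^R/K_1^R\;,\qquad B=|G_R(Id)|/K_1^R\;.
\end{equation}

\begin{theor}\label{mainregu}
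Assume \hyp{4} and let $u:\Omega\to\R$ be an usc viscosity subsolution of
(\ref{FNL}).

\smallskip
\noindent{\rm(i)} If $|u|\leq R$ in $\Omega_{\delta/2}$, then
$$|u(x)-u(y)|\leq\omega_R(|x-y|)\quad\hbox{for }
x,y\in\overline{\Omega_\delta}\hbox{ with }|x-y|<\delta/4\;.$$

\noindent{\rm(ii)} Let $\Omega$ satisfy \hyp{3}, as any $C^{1,1}$-domain
does. Assume either that $|u|\leq R$ in $\Omega$, or that $K_1^R,K_2^R,G_R$
do not depend on $R$. Then (\ref{glob}) holds with $\omega=\omega_R$. In
particular, $u$ extends continuously to $\omegb$, and it is bounded if
$\Omega$ is bounded.

\smallskip
\noindent{\rm(iii)} In the situation of {\rm(ii)}, if $h(t)=t^m$ with $m>2$
and if $\Omega$ or $u$ is bounded, then this extension belongs to
$C^{0,\alpha}(\omegb)$.
\end{theor}

\begin{proof}
Since $X\leq\lambda^+(X)Id$, we have $G_R(X)\geq\lambda^+(X)G_R(Id)$. Hence
$u$ satisfies \hyp{1}, with the constants (\ref{AB}), in any open set where
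$|u|\leq R$. If the data do not depend on $R$, it satisfies \hyp{1} in all of
$\Omega$.

For (i), we apply (\ref{int}) in $\Omega_{\delta/2}$, whose complement is at
distance at least $\delta/2$ from $\overline{\Omega_\delta}$. Assertion (ii)
is the second part of Proposition~\ref{basic}. Assertion (iii) follows from
(ii) and (\ref{power}) when $|x-y|<\min(r_0,1)$, and from the boundedness of
$u$ otherwise.
\end{proof}

\begin{remark}
Theorem~\ref{mainregu} contains \cite[Theorem~2.2]{B}. We have spelled out
two conditions which are implicit there, and without which the statement
would be false.

The first is that global boundedness is asserted for bounded, regular
domains. Indeed $|Du|^m\leq1$ has unbounded subsolutions in a half-space, and
also in a bounded spiral of infinite length (take the inner distance to a
point).

The second is that independence of $R$ must concern $G_R$ as well as
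$K_1^R,K_2^R$. Indeed $u(x)=1/x$ is an unbounded subsolution of
$-(1+|u|^3)u''+|u'|^3=0$ in $(0,1)$. This equation satisfies \hyp{4} with
$h(t)=t^3$, $K_1^R=K_2^R=1$ and $G_R(X)=-(1+R^3)X^+$.
\end{remark}

\section{Appendix}

We check \hyp{3} for the two classes of domains mentioned in
Section~\ref{GF}.

Let $\Omega$ be a $C^{1,1}$-domain in the sense of \cite{B}, bounded or not.
Thus, for some $\delta_0,L>0$, $d$ is $C^1$ in $\{0<d<\delta_0\}$ and the
unit vector field $Dd$ is $L$-Lipschitz there. We take $k=4$ and
$r_0=\min(\delta_0/10,1/(20L))$. If $d(x)\geq\delta_0/2$, then $d>4r_0$ in
$B_{r_0}(x)$ and $\xi=0$ is suitable. Otherwise we take $\xi=4Dd(x)$. For
$y\in\Omega\cap B_{r_0}(x)$ and $0\leq s\leq r_0$, the point $y+s\xi$ is
within $5r_0$ of $x$, so $d(y+s\xi)<\delta_0$. As long as this point stays in
$\Omega$,
$$\frac{d}{ds}\,d(y+s\xi)=4\,Dd(y+s\xi)\cdot Dd(x)\geq4(1-5Lr_0)\geq3\;.$$
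Hence it never leaves $\Omega$, and $d(y+s\xi)\geq d(y)+3s>3s$.

Now let $\Omega$ be a bounded Lipschitz domain. We cover $\partial\Omega$ by
finitely many balls $B_\rho(z)$ such that, in $B_{2\rho}(z)$ and in suitable
orthonormal coordinates, $\Omega=\{x_N>\psi(x')\}$ with $\psi$ $L$-Lipschitz.
For $x\in\Omega\cap B_\rho(z)$, we take $\xi=3(1+L)e_N$. The function
$x_N-\psi(x')$ is $(1+L)$-Lipschitz and exceeds $3(1+L)s$ at $y+s\xi$, so it
is positive on $\overline{B_{3s}(y+s\xi)}$. For $r_0$ small enough, this
closed ball lies in $B_{2\rho}(z)$, and therefore in $\Omega$. The remaining
points $x$ form a compact subset of $\Omega$, on which $\xi=0$ is suitable
after decreasing $r_0$.

\end{document}
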